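# Chaotic oscillations of trapped Bose-Einstein condensates at arbitrarily low energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the shape oscillations of a Bose-Einstein condensate in a harmonic trap, in the hydrodynamic regime. Numerical Poincaré sections have suggested that these oscillations turn chaotic only at large amplitude. We prove that a generic triaxial trap has no such threshold: the topological entropy is positive on energy intervals that accumulate at the ground state. For a dense set of strongly anisotropic traps it is positive at every sufficiently small excitation energy. The main step is to show, by reduction modulo a prime, that certain mode couplings of arbitrarily high order do not vanish.

## 1 Introduction

A large trapped condensate can oscillate while keeping a parabolic density profile. Its three radii then obey a Hamiltonian system whose only parameters are the trap frequencies [1-3]. Irregular solutions of large amplitude were reported by Kagan, Surkov and Shlyapnikov [2]. For an axially symmetric trap, Salasnich [4] found regular Poincaré sections at 12% above the ground-state energy and a chaotic sea at 28%. He later followed this transition as a function of the anisotropy [5]. To our knowledge, the published evidence for chaos in these equations is numerical, and it concerns energies well above the ground state.

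Chaos near elliptic points is known to be typical in spaces of analytic maps [6,7], and there are recent genericity theorems for analytic billiards and equilibria [8,9]. Such results draw on infinitely many possible perturbations. Here only two frequency ratios can be varied, so the resonant couplings cannot be adjusted. One has to prove that they are nonzero, and we shall see that some of them vanish identically.

In this paper we prove that the required couplings are nonzero for a dense family of doubly resonant traps. We then deduce chaos for the full equations, rather than for a truncated normal form, at energies arbitrarily close to the ground state.

## 2 Hydrodynamic equations and collective modes

Let $q_i>0$ be the radii of the condensate in units of their equilibrium values. In the Thomas-Fermi limit they satisfy $\ddot q_i+\omega_i^2q_i=\omega_i^2/(q_iq_1q_2q_3)$ [1-4]. The Hamiltonian is

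$$H=\frac12\sum_i\omega_i^2P_i^2+V,\qquad V=\frac12\sum_iq_i^2+\frac1{q_1q_2q_3}.\tag{1}$$

Its minimum is $5/2$, attained at $q_i=1$. Following [4], we label the compact energy surfaces by $H=\frac52(1+\chi)$.

Let $\mathcal T=\{0<\omega_1<\omega_2<\omega_3\}$ be the set of triaxial traps. Let $\mathcal X$ be the interior of the set of pairs $(\omega,\chi)$ for which the flow on the energy surface has positive topological entropy $h_{\rm top}$.

**Theorem.**

*(i) For every $\omega$ in a dense $G_\delta$ subset of $\mathcal T$, there is a sequence $\chi_j\to0$ with $(\omega,\chi_j)\in\mathcal X$.*

*(ii) There is $\delta_0>0$ such that the following holds for a dense set of traps in the region $\omega_1/\omega_2,\ \omega_2/\omega_3<\delta_0$. For all sufficiently small $\chi>0$ one has $(\omega,\chi)\in\mathcal X$ and $h_{\rm top}\ge\omega_3\chi^K$, where $K$ depends only on the trap.*

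The proof occupies the rest of the paper. The Hessian of $V$ at the minimum is $\Lambda_{ij}=1+2\delta_{ij}$. The mode frequencies solve

$$\Omega^6-3s_1\Omega^4+8s_2\Omega^2-20s_3=0,\tag{2}$$

where the $s_j$ are the elementary symmetric functions of the $\omega_i^2$. The $\Omega_j^2$ are the eigenvalues of ${\rm diag}(2\omega_i^2)+\omega\omega^T$, so by interlacing $\Omega_1<\Omega_2<\Omega_3$ on $\mathcal T$. By (2), the map $\omega\mapsto\Omega$ is a local diffeomorphism.

Write $q=(1,1,1)+\sum x_jv_j$, with $\Lambda$-orthonormal mode vectors $v_j$. Let $T$ and $Q$ be the third and fourth derivatives of $V$ in the $x_j$ at the minimum. In terms of the actions $I_j$, the Birkhoff normal form begins with

$$\tfrac52+\Omega\cdot I+\tfrac12I\cdot AI,\qquad A_{ij}=\alpha_{ij}\Omega_i\Omega_j .$$

With $R_m(\nu)=(1-\nu^2/\Omega_m^2)^{-1}$, second-order averaging gives

$$\begin{aligned}\alpha_{jj}&=\tfrac18Q_{jjjj}-\sum_mT_{jjm}^2\left[\tfrac14+\tfrac18R_m(2\Omega_j)\right],\\ 4\alpha_{ij}&=Q_{iijj}-\sum_m\left\{T_{iim}T_{jjm}+T_{ijm}^2\left[R_m(\Omega_j+\Omega_i)+R_m(\Omega_j-\Omega_i)\right]\right\}\quad(i<j).\end{aligned}\tag{3}$$

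Call a trap *nondegenerate* if $\alpha$ is defined and the Gram matrix of $(0,1,-1)$ and $(1,0,-1)$ with respect to $\alpha$ has nonzero entries and nonzero determinant.

**Lemma 1.** *Nondegenerate traps are open and dense in $\mathcal T$. If $\omega_1/\omega_2$ and $\omega_2/\omega_3$ are small, then $A$ is invertible and $A^{-1}\Omega$ has positive components.*

*Proof.* Let both ratios tend to zero. The mode directions tend to $(4,-1,-1)$, $(0,3,-1)$ and $(0,0,1)$, whose squared $\Lambda$-norms are $40$, $24$ and $3$. Along these unnormalized vectors,

$$-(T_{111},T_{112},T_{113},T_{222},T_{223},T_{333})=(240,40,20,120,12,6),$$
$$T_{122}=T_{133}=T_{233}=T_{123}=0,$$
$$(Q_{1111},Q_{2222},Q_{3333},Q_{1122},Q_{1133},Q_{2233})=(3960,1464,24,280,40,24).$$

The last square bracket in (3) tends to $0$, $\frac12$ or $2$ according as $m<j$, $m=j$ or $m>j$. Substitution gives $\alpha\to{\rm diag}(3/40,\,5/72,\,1/18)$.

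This proves the second claim and shows that nondegenerate traps exist. The entries of $\alpha$ are quotients of analytic functions on the connected set $\mathcal T$, so the first claim follows. ∎

The higher couplings need a different argument, because even a natural coupling can vanish. For example, the vectors with components $v_{j,i}=\omega_i^2/(\Omega_j^2-2\omega_i^2)$ are mode vectors. They satisfy $\sum_iv_{j,i}=1$, $\sum_iv_{j,i}v_{m,i}=-\frac12$ for $j\ne m$, and $\sum_iv_{1,i}v_{2,i}v_{3,i}=\frac14$. Hence the three-mode coupling $T_{123}$ is proportional to $1-\frac32+\frac12=0$ in every trap.

## 3 Resonant traps and mode coupling

### 3.1 A dense family of traps

Take an odd prime $a$ and even integers $0<b<a<b'$ not divisible by $a$. Then take a prime $p\equiv61\pmod{120}$, large in terms of $a,b,b'$. Neither $6$ nor $10$ is a square modulo such a prime. Put

$$r=ap,\qquad n=bp+2a,\qquad n'=b'p+2a,$$

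so that $n<r<n'$ and $r$ is coprime to $nn'$. We consider traps with

$$\Omega_1:\Omega_2:\Omega_3=r^2:nn':rn'.\tag{4}$$

As $p\to\infty$ we have $\Omega_2/\Omega_3\to b/a$ and $\Omega_1/\Omega_3\to a/b'$. These traps are therefore dense in $\mathcal T$.

By coprimality, the lattice $\Gamma$ of integer vectors orthogonal to $\Omega$ has the basis

$$k=(0,r,-n),\qquad \ell=(n',0,-r).$$

In the $\ell^1$ norm,

$$|k|<|\ell|,\qquad |jk+j'\ell|\ge|j'||\ell|+|j|(r-n).\tag{5}$$

Let $z_j=\sqrt{I_j}\,e^{i\vartheta_j}$. Denote by $c_k$ and $c_\ell$ the coefficients of $z_2^r\bar z_3^{\,n}$ and $z_3^r\bar z_1^{\,n'}$ in the resonant normal form.

**Proposition.** *If $p$ is large enough, then $c_k\ne0$ and $c_\ell\ne0$.*

The three frequencies in (4) have $p$-adic valuations $2,0,1$. In the $p$-adic sense the modes therefore have well separated time scales, and they can be averaged one after another. What remains is a forced pendulum whose perturbation series has positive terms. Positivity of this kind is familiar from the semistandard map [10]. Valuations have been used before to show that coefficients of the Mandelbrot series are nonzero [11].

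### 3.2 Averaging modulo $p$

Let $\mathcal O$ be the ring of integers of the unramified quadratic extension of $\mathbb Q_p$. Let $\mathcal R$ be a power series ring over $\mathcal O$, or a quotient of one, and let $\mathfrak m$ be the ideal of its variables. Let $X$ be a derivation that preserves $\mathfrak m$ and whose linear part has eigenvalues congruent to integers.

On each finite module $\mathcal R/(p,\mathfrak m)^N$ the operator $X^p-X$ is nilpotent. The Chinese remainder theorem therefore gives a splitting

$$\mathcal R=\bigoplus_{j\in\mathbb F_p}\mathcal R_j,$$

with $X-j$ topologically nilpotent on $\mathcal R_j$. We call $j$ the *weight* and write $\Pi_j$ for the projections.

By the Leibniz rule, weights add under multiplication. The projections are limits of polynomials in $X$, so they preserve invariant ideals and commute with reduction modulo such ideals. Projecting linear eigencoordinates gives coordinates of pure weight.

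### 3.3 One mode

In this subsection we work over the field $\mathcal O/p$. For $\beta\in\{1,\frac23,\frac12\}$ put

$$U_\beta(\eta)=\frac{\eta^2}2+\frac{\eta^{-\beta}}\beta,\qquad L_\beta=\frac{\rho\,\partial_\eta+U_\beta'\,\partial_\rho}{\sqrt{2+\beta}},\qquad e=U_\beta(\eta)-U_\beta(1)-\frac{\rho^2}2 .$$

This is an oscillator in imaginary time, with energy $e$. Choose independent coordinates $z,\bar z$ of weights $\pm1$ with $\eta=1+z+\bar z+\cdots$.

Since $e=2(2+\beta)z\bar z+\cdots$, the elements of weight zero are the series in $e,z^p,\bar z^p$. All of them are annihilated by $L_\beta$. We can also write

$$L_\beta z=zf+\bar z^{p-1}\tilde f(\bar z^p),$$

with $f$ of weight zero.

**Lemma 2.**

*(a) Modulo $(e^2,z^p,\bar z^p)$ one has $f=1+\kappa_\beta e$, where $\kappa_\beta=\frac{(1+\beta)(2-\beta)}{12(2+\beta)}$. The coefficient of $z^2$ in $\eta^{-\beta}$ is $\frac23\beta(1+\beta)$.*

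*(b) For $\beta=1,\frac23$ one has $\Pi_0\eta^{-\beta}=1+Gz^p+\lambda e^2$ modulo $(e^3,ez^p,z^{2p},\bar z^p)$, with constants $\lambda$ and $G\ne0$.*

*(c) For $\beta=\frac23,\frac12$ one has $f=1+\gamma z^{dp}$ modulo $(e,z^{(d+1)p},\bar z^p)$, with $\gamma\ne0$. Here $d=1$ if $\beta=\frac23$, and $d\in\{1,2\}$ if $\beta=\frac12$.*

*Proof.* (a) The number $\kappa_\beta$ is the one-mode case of (3), namely $U''''/(8U''^2)-5U'''^2/(24U''^3)$ at $\eta=1$. The equation of motion gives

$$\eta=1+z+\bar z+(1+\beta)\left[z\bar z-\tfrac16(z^2+\bar z^2)\right]+\cdots .$$

This yields the stated coefficient of $z^2$. It also shows that $\eta^{-\beta}$ has no $z\bar z$ term, so there is no term linear in $e$ in (b).

For the remaining claims, restrict to the branch of $e=0$ with local parameter $z$. On this branch $\bar z=O(z^{p-1})$. With $s=\eta^\beta$, the time form $\varpi=dz/L_\beta z$ equals

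$$\frac{\sqrt3\,s\,ds}{(s-1)\sqrt{s^2+2s}},\qquad\frac{\sqrt6\,s\,ds}{(s-1)\sqrt{s^2+2s+3}},\qquad\frac{\sqrt{10}\,s^2\,ds}{(s-1)\sqrt{s^4+2s^3+3s^2+4s}}$$

for $\beta=1,\frac23,\frac12$ respectively. Let $\Delta(s)$ be the polynomial under the root.

We use the Cartier operator [12],

$${\rm Car}\Big(\sum a_mz^m\frac{dz}z\Big)=\sum a_{pm}^{1/p}z^m\frac{dz}z .$$

It does not depend on the local parameter, and it maps rational forms on a curve to rational forms. It kills exact forms and fixes logarithmic ones. By the local formula, it creates no poles, keeps simple poles simple, and takes $p$-th roots of residues.

(b) The difference $\eta^{-\beta}-\Pi_0\eta^{-\beta}$ lies in the image of $L_\beta$, so its product with $\varpi$ is exact. Hence

$${\rm Car}\big((\eta^{-\beta}-1)\varpi\big)=(G^{1/p}+O(z))\,dz .$$

On the other hand, $(\eta^{-\beta}-1)\varpi$ is a nonzero constant multiple of $ds/\sqrt\Delta=d\log(s+1+\sqrt\Delta)$. This last form is fixed by Car and does not vanish at $s=1$. Thus $G\ne0$.

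(c) The form $\varpi$ has only simple poles. The residues are $\pm1$ over $s=1$, and $\pm\sqrt6$ or $\pm\sqrt{10}$ at infinity. The latter do not lie in $\mathbb F_p$. So ${\rm Car}\,\varpi-\varpi$ is nonzero, and its only poles are simple ones at the two points at infinity.

It therefore equals $ds/\sqrt\Delta$ times a nonzero constant if $\beta=\frac23$, or times a nonzero polynomial of degree at most one if $\beta=\frac12$. Its order of vanishing at $s=1$ is $0$ in the first case and at most $1$ in the second.

On the branch, $L_\beta z/z$ is a series in $z^p$. It is not constant, since ${\rm Car}\,\varpi\ne\varpi$. If it begins with $1+\gamma z^{dp}$, then ${\rm Car}\,\varpi-\varpi$ begins with $-\gamma^{1/p}z^{d-1}dz$. This gives the stated values of $d$. ∎

### 3.4 Proof of the Proposition

We treat both coefficients together. Each involves a "fast" mode $f$ and a "slow" mode $s$.

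- For $c_k$ take $(f,s)=(2,3)$ and $(\beta,\beta')=(1,\frac23)$.
- For $c_\ell$ take $(f,s)=(3,1)$ and $(\beta,\beta')=(\frac23,\frac12)$, and write $b,n$ in place of $b',n'$.

In both cases $\Omega_s/\Omega_f=r/n$ and $\beta'=2\beta/(2+\beta)$.

Scale $\Omega$ to equal the integer vector in (4). All coefficients of the normalizing transformation are then algebraic, and we embed them in $\overline{\mathbb Q}_p$. With $\pi_j=-i\omega_jP_j$, the vector field divided by $i$ is

$$X_*=\sum_j\omega_j\left(\pi_j\partial_{q_j}+\partial_jV\,\partial_{\pi_j}\right),\qquad H=V-\tfrac12\sum_j\pi_j^2 .$$

Suppose that the coefficient vanishes. Normalize $H$ through degree $r+n+1$. Set $z_f=\zeta_f$, $\bar z_s=\zeta_s$, and the other four complex coordinates equal to zero. This defines a substitution homomorphism $\Phi$ from power series at the equilibrium to

$$\mathcal A=\overline{\mathbb Q}_p[\zeta_f,\zeta_s]/(\zeta_f^{r+1},\zeta_s^{n+1}).$$

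A monomial of $H$ can contribute to the substituted vector field only if it is a divisor of $z_f^r\bar z_s^n$ times one variable. By the description of $\Gamma$, the only resonant monomials of this kind are $I_f$, $I_s$ and $z_f^r\bar z_s^n$ itself. So, with $X=X_*/\Omega_f$,

$$\Phi X=D\Phi,\qquad D=\zeta_f\partial_{\zeta_f}-\tfrac rn\zeta_s\partial_{\zeta_s}.\tag{6}$$

We derive a contradiction from (6). We use repeatedly that $\Phi$ sends an element of weight $j$ to a sum of monomials whose eigenvalues are congruent to $j$.

**Step 1: the third mode.** By (2) and the Newton polygon, the $\omega_j^2$ lie in $\mathbb Z_p$. Up to factors $1+O(p)$ they equal $\frac25\Omega_1^2$, $\frac38\Omega_3^2$ and $\frac13\Omega_2^2$. Relabel the axes in this order, so that $\omega_1,\omega_2,\omega_3\in\mathcal O$ have valuations $2,1,0$.

For $c_k$, put $(x,y,\pi,\pi_y)=q_1^{1/4}(q_2,q_3,\pi_2,\pi_3)$ and $u=(q_1-1,\pi_1)$. Then

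$$V=\tfrac12q_1^2+q_1^{-1/2}V^\beta,\qquad V^\beta=\tfrac12x^2+\tfrac12y^2+(xy)^{-\beta}/\beta .$$

Modulo $p^2$, $X$ is the two-mode field with potential $V^\beta$, and $Xu=0$.

For $c_\ell$, first grade by $X_*/\Omega_2$. The two coordinates of weight $\pm1$ generate an invariant ideal. It is killed by $\Phi$, because all monomials of $\mathcal A$ have weight zero in this grading. The quotient is the power series ring in $q_1-1,q_2-1,\pi_1,\pi_2$, and on it $X_*$ is divisible by $p$.

In the quotient, $\omega_3\pi_3=X_*q_3=O(p)$ and $\omega_3\partial_3V=X_*\pi_3=O(p^2)$. Hence $q_3=(q_1q_2)^{-1/3}+O(p^2)$. Modulo $p^2$, $X$ is again the two-mode field with potential $V^\beta$. This time $(x,y,\pi,\pi_y)=(q_1,q_2,\pi_1,\pi_2)$, and there are no variables $u$.

In both cases put $(y,\pi_y)=x^{-\beta'/2}(\eta,\rho)$. Modulo $p^2$,

$$X=c'L_\beta+pc\Big[\pi\partial_x+(x-x^{-1-\beta'}\eta^{-\beta})\partial_\pi+\frac{\beta'\pi}{2x}(\eta\partial_\eta+\rho\partial_\rho)\Big],\tag{7}$$

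where $c'\equiv1$ and $c^2(2+\beta')\equiv(a/n)^2\equiv\frac14$ modulo $p$. The excitation energy of the two modes is $E+x^{-\beta'}e$, where

$$E=U_{\beta'}(x)-U_{\beta'}(1)-\pi^2/2 .$$

**Step 2: averaging the fast mode.** Grade by $X$, and lift $z,\bar z$ to coordinates of weights $\pm1$. Replace $x,\pi,u$ by their parts of weight zero, which does not change them modulo $p$. By Section 3.3, $X$ vanishes on $\mathcal R_0$ modulo $p$. So $X'=X/p$ is a derivation of $\mathcal R_0$. If $F\in\mathcal R_0$ and $\tilde F\equiv F$, then $X'F\equiv\Pi_0(X\tilde F/p)$ modulo $p$.

Use (7) and the identity $\eta U_\beta'-\rho^2=2e-2(\eta^{-\beta}-1)/\beta'$. Modulo $p$ we obtain $X'u=0$ and

$$X'x=c\pi,\qquad X'\pi=c(x-x^{-1-\beta'}\Pi_0\eta^{-\beta}),\qquad X'e=\frac{c\pi}x(\beta'e+1-\Pi_0\eta^{-\beta}).\tag{8}$$

Put $Z=z^p$ and $\mathfrak f=(z\bar z,Z,\bar z^p)\subset\mathcal R_0$. The ideal $\mathfrak f$ is invariant under $X$. It is also invariant under $X'$, because $\mathcal R_0/\mathfrak f$ has no $p$-torsion.

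Since $X'\bar z^p=\bar z^{p-1}X\bar z\in(\bar z^p)+\mathfrak f^{p-1}$, the ideal $(\bar z^p)+\mathfrak f^{a+1}$ is invariant as well. It is killed by $\Phi$, because $\zeta_f$ divides $\Phi z$ and $\zeta_f^{p-1}$ divides $\Phi\bar z$.

Let $J\in\mathfrak f$ be a lift of $x^{-\beta'}(e+\lambda e^2/\beta')$. The quotient of $\mathcal R_0$ by the last ideal is

$$\mathcal S=\mathcal O[[x-1,\pi,u,J,Z]]/(J,Z)^{a+1}.$$

From now on $\mathfrak m$ is the ideal of these variables, and $\mathfrak b=(p,Z,J^2)$. Lemma 2, equation (8) and the identity $X'Z=z^{p-1}Xz$ give

$$\begin{aligned}X'Z&=ZF,\qquad F\equiv1+\kappa_\beta x^{\beta'}J\pmod{\mathfrak b},\\ X'J&\equiv(G/\beta')\,Z\,X'(x^{-\beta'})\pmod{p,\ Z^2,\ JZ,\ J^3}.\end{aligned}\tag{9}$$

The coefficient of the monomial $J$ in $X'J$ is exactly zero, because the linear parts of $z$ and $\bar z$ have eigenvalues exactly $\pm1$. Since $X'J\in(J,Z)$, it follows that

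$$X'J\in\mathfrak a=(Z,J^3)+pJ\mathfrak m .$$

The ideals $(Z)$, $\mathfrak a$ and $\mathfrak b$ are all invariant.

**Step 3: averaging the slow mode.** Modulo $\mathfrak b$, $X'$ acts on $(x,\pi)$ as $-\frac12L_{\beta'}$, for a suitable sign of the square root. Grade $\mathcal S$ by $X'$. The coordinates of Section 3.3 for this oscillator lift to $\xi,\bar\xi$, of weights $-\frac12,\frac12$.

Replace $Z,J,u$ by $\Pi_1Z,\Pi_0J,\Pi_0u$. This changes $J$ by an element of $\mathfrak a$ and $u$ by a multiple of $p$. It multiplies $Z$ by a unit congruent to $1$ modulo $(p,Z,J)$. The three ideals are unchanged. We now have $X'Z=ZF$ with $F$ of weight zero and

$$F\equiv1+\kappa_\beta J\pmod{\mathfrak b+J\mathfrak m}.$$

Replace $E$ by a series in $\xi\bar\xi,\xi^p,\bar\xi^p$ without constant term that agrees with it modulo $\mathfrak b$. Put

$$Y=Z\xi^2,\qquad W=\xi^p .$$

By their weights, $\Phi\bar\xi$ and $\Phi Z$ lie in the ideal $(\zeta_f^p,\zeta_s^{p-1})$, whose $(a+b+1)$-th power is zero. So $\Phi$ kills every monomial containing $\bar\xi^jZ^l$ with $j+2l\ge p-1$. Any other monomial in $\xi,\bar\xi,Z$ of weight zero is a product of powers of $\xi\bar\xi$, $Y$ and $W$.

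Consequently, every element of weight zero is mapped to a series over $\mathcal O$ in the images of $Y,W,J,E,u$. We denote these images by the same letters. They belong to

$$\overline{\mathbb Q}_p[\hat Y,\hat W]/(\hat Y^{a+1},\hat W^{b+1}),\qquad \hat Y=\zeta_f^p\zeta_s^2,\quad\hat W=\zeta_s^p .$$

The coefficient of $\hat Y$ in $Y$ and that of $\hat W$ in $W$ are nonzero, as one sees from the linear part of $\Phi$. On this algebra

$$D/p=\theta\partial,\qquad\theta=p/n,\qquad\partial=b\hat Y\partial_{\hat Y}-a\hat W\partial_{\hat W}.$$

Let $\gamma,d$ be given by Lemma 2(c) for $\beta'$. Assign order $1$ to $p,J,E,u$, order $2$ to $Y$, and order $1/d$ to $W$. Write $[m]$ for any series over $\mathcal O$ in these unknowns that has no constant term and whose terms all have order greater than $m$. Then

$$\begin{aligned}\theta\partial Y&=Y\left(\theta b+\kappa_\beta J-\kappa_{\beta'}E-\gamma W^d+[1]\right),\\ \theta\partial W&=W\left(-\theta a+[1]\right),\\ \theta\partial J&=gY+Y[0]+J[1],\\ E+J&=[1]\quad\text{up to a multiple of }\hat Y^a\hat W^b,\\ \theta\partial u&=p\left(\mathsf Mu+\text{linear terms in }J,E,W+[1]\right).\end{aligned}\tag{10}$$

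These equations are obtained as follows.

- The first two come from the formula for $F$ and from Lemma 2(a,c) applied to $\xi$. The constants $\theta b$ and $-\theta a$ are fixed by the leading monomials of $Y$ and $W$.
- The third expresses $X'J\in\mathfrak a$. Projecting (9) onto weight zero and using Lemma 2(a) gives $g\equiv-\frac23(1+\beta')G$. Thus $g$ is a unit.
- The fourth is energy conservation. The element $\Phi(H-\frac52)$ is annihilated by $D$, so it is a multiple of $\hat Y^a\hat W^b$. By Step 1 it equals $E+J+[1]$.
- The last occurs only for $c_k$, where $d=1$. It expresses $X'u\in p\mathfrak m$. The matrix $p\mathsf M/\theta$ has eigenvalues $\pm\Omega_1/(p\theta\Omega_2)=\pm a^2/n'\equiv\pm a/2$.

**Step 4: positivity.** Substitute

$$Y=\theta^2\mathsf Y,\qquad W=\theta^{1/d}\mathsf W,\qquad(J,E,u)=\theta(\mathsf J,\mathsf E,\mathsf u).$$

Rescale $\hat Y,\hat W$ to $\mathsf y,\mathsf w$ so that the coefficient of $\mathsf y$ in $\mathsf Y$ and that of $\mathsf w$ in $\mathsf W$ equal $1$. After division by the leading powers of $\theta$, the equations (10) have integral coefficients. Every bracketed remainder acquires a positive power of $\theta$.

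Compare coefficients of $\mathsf y^m\mathsf w^j$ by induction on $m+j$. At each stage the linear system for the new coefficients is triangular modulo the maximal ideal. Its diagonal blocks have the eigenvalues

$$(m-1)b-ja,\qquad mb-(j-1)a,\qquad mb-ja,\qquad1,\qquad mb-ja\pm a/2 .$$

Recall that $0\le m\le a$, $0\le j\le b$, $\gcd(a,b)=1$ and $a$ is odd. So these numbers are units for large $p$, with three exceptions. Two exceptions are the coefficients just normalized to $1$. The third is the coefficient of $\mathsf y^a\mathsf w^b$ in $\mathsf J$.

Hence all coefficients below the top monomial are integral, and so is the top coefficient of $\mathsf Y$. The other top coefficients do not occur in the equations for $\mathsf Y$ and $\mathsf J$. These two equations therefore reduce to

$$\partial\mathsf Y=\mathsf Y(b+\kappa\mathsf J-\gamma\mathsf w^d),\qquad\partial\mathsf J=g\mathsf Y,\tag{11}$$

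where $\kappa=\kappa_\beta+\kappa_{\beta'}$ is a fixed positive rational number. The second equation forces the coefficient of $\mathsf y^a\mathsf w^b$ in $\mathsf Y$ to vanish.

On the other hand, the recursion determines $\mathsf Y$ uniquely, and it is solved by

$$\mathsf Y=\mathsf y\exp\Big(\frac{\gamma\,\mathsf w^d}{ad}+\kappa g\,\partial^{-2}\mathsf Y\Big).$$

Here $\partial^{-2}$ is needed only on monomials with $1\le m<a$. It multiplies them by the positive rational numbers $(mb-ja)^{-2}$. Since $b$ is even, $d$ divides $b$. Iteration shows that the top coefficient equals

$$(\kappa g)^{a-1}\Big(\frac{\gamma}{ad}\Big)^{b/d}C(a,b,d),$$

where $C(a,b,d)$ is a nonempty finite sum of positive rational numbers that do not depend on $p$. For large $p$ this coefficient is nonzero modulo $p$. The contradiction proves the Proposition. ∎

## 4 Double resonance and chaos

The auxiliary letters of Sections 3.2-3.4 are now free again. Fix a nondegenerate trap $\omega^0$ to which the Proposition applies, and let $\Omega^0$ be its frequency vector. Such traps are dense by Lemma 1.

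### 4.1 Reduction to a pendulum

For traps near $\omega^0$, remove from $H$ all monomials of degree at most $N$ whose harmonic is not in $\Gamma$. The transformation is analytic in the trap. The integer $N\ge|\ell|$ will be fixed later. Let $\frac52+\mathcal N(I)$ be the part of the truncated Hamiltonian that does not depend on the angles.

We choose an analytic family of traps $\omega(\varepsilon)$ and actions $I(\varepsilon)=\varepsilon^2I^*+O(\varepsilon^4)$, with all $I_j^*>0$, such that $\nabla\mathcal N(I(\varepsilon))$ is parallel to $\Omega^0$. The implicit function theorem provides one in each case of the Theorem.

- For (i), take $I(\varepsilon)=\varepsilon^2(1,1,1)$ and solve $\nabla\mathcal N=\Omega^0$ for the trap. Then $\omega(\varepsilon)\to\omega^0$.
- For (ii), keep $\omega=\omega^0$ and solve $\nabla\mathcal N=(1+\varepsilon^2)\Omega^0$ for $I$. Then $I^*=A^{-1}\Omega^0$, which is positive by Lemma 1.

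We work at the energy $\frac52+\mathcal N(I(\varepsilon))$, for which $\chi$ is of order $\varepsilon^2$.

We use the usual scaling at a double resonance (see, for example, [13]). Complete $k,\ell$ to a basis $k,\ell,m$ of $\mathbb Z^3$. Put $\sigma=\varepsilon^{|k|/2}$, $\mu=\varepsilon^{|\ell|-|k|}$ and $w=m\cdot\nabla\mathcal N(I(\varepsilon))\ne0$. Define

$$I=I(\varepsilon)+\sigma(Jk+L\ell)-\frac{\sigma^2h}w\,m,$$
$$\varphi=k\cdot\vartheta+\text{const},\qquad\psi=\ell\cdot\vartheta+\text{const},\qquad t=\frac\sigma w\,m\cdot\vartheta .$$

The variable $t$ has the small period $\tau=2\pi\sigma/|w|$. Orbits are the characteristics of $J\,d\varphi+L\,d\psi-h\,dt$ on the energy surface. By (5), this surface has the equation

$$h=\tfrac12B(J+\varkappa L)^2+\tfrac12B_*L^2+c_1\cos\varphi+r_1+\mu(c_2\cos\psi+r_2)+r_3.\tag{12}$$

Nondegeneracy gives $B,B_*,\varkappa\ne0$, and the Proposition gives $c_1,c_2\ne0$.

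The terms $r_1,r_2$ are analytic in the variables and in $\sqrt\varepsilon$, and they vanish at $\varepsilon=0$. Neither depends on $t$, and $r_1$ does not depend on $\psi$. The term $r_3$ is the remainder of the normal form. On bounded sets it is $O(\varepsilon^{N-C})$ in $C^3$. Here and below, exponents called $C$ do not depend on $N$.

### 4.2 Splitting of the separatrix

For the moment omit $r_3$, so that $h$ is conserved, and treat $\mu$ as an independent parameter. At $\varepsilon=\mu=0$, the angle $\varphi$ moves as a pendulum in the time $t$. Along a separatrix $\varphi_0(t)$,

$$\psi=\psi_0+\nu t+\varkappa\varphi_0(t),\qquad\nu=B_*L .$$

If $\nu$ is large, then $\dot\psi>0$ near the separatrix. We can then solve (12) for $L$ and use $\psi$ as time.

Let $L^0(J,\varphi,h)$ be the solution at $\varepsilon=\mu=0$. For $\varepsilon=0$ we have $\dot L=\mu c_2\sin\psi$ and $L^0=L+\mu c_2\cos\psi/\dot\psi+O(\mu^2)$. The Melnikov function [14] is the first-order change of $L^0$ along the separatrix. It equals

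$$c_2\int_{-\infty}^{\infty}\cos\psi\;\frac d{dt}\frac1{\dot\psi}\,dt=\frac{c_2}\nu\,{\rm Re}\left[e^{i\psi_0}\int_{-\infty}^\infty e^{i\nu t}\frac d{dt}e^{i\varkappa\varphi_0(t)}\,dt\right],\tag{13}$$

after two integrations by parts whose boundary terms cancel.

The last integral is the Fourier transform of a nonzero, exponentially decaying function, so its zeros in $\nu$ are isolated. Fix a large $\nu$ that is not a zero, and let $h_0$ be the corresponding value of $h$. Then (13) has simple zeros in $\psi_0$.

Let $F_0$ be the return map to $\psi=0$. For each $h$ near $h_0$, it acts on $(J,\varphi)$ as an analytic area-preserving map with a saddle. By Moser's theorem [15], there are canonical coordinates $(x,y)$ near the saddle, analytic also in the parameters $(h,\sqrt\varepsilon,\mu)$, in which this map reads

$$(x,y)\mapsto(x/\lambda,\lambda y),\qquad\lambda=\lambda(xy,h)>1 .$$

After adding a function of $(x,y,h)$ to $t$, the form $J\,d\varphi-h\,dt$ becomes $y\,dx-h\,dt$ plus an exact form.

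Let $T(h)$ be the increase of $t$ during one return at the saddle. At $\varepsilon=\mu=0$ we have $T=2\pi/(B_*L)$ and $h=\frac12B_*L^2\pm c_1$. So $T'$ is bounded away from zero near $h_0$.

A fixed iterate $F_0^{m_0}$ carries a segment of the local unstable axis around the separatrix and back into the coordinate box. At $\mu=0$ the separatrix is unbroken for every small $\varepsilon$, because $r_1$ does not depend on $\psi$. Hence the $y$-component of $F_0^{m_0}(0,y)$ has the form $\mu\mathcal M(y,h,\sqrt\varepsilon,\mu)$ with $\mathcal M$ analytic. By (13), the segment can be chosen so that $\mathcal M$ has a simple zero in $y$, uniformly in the parameters.

### 4.3 Two kinds of orbit segment

Restore $\mu=\varepsilon^{|\ell|-|k|}$. Following Shilnikov [16], we describe a segment of $M$ returns by its initial value $x_0$ and its final value $y_M$, both in a fixed small interval.

A segment of *type 0* stays in the coordinate box. It is found by solving $xy=x_0y_M\lambda(xy,h)^{-M}$ for the conserved product $xy$. Along it, $x_j=\lambda^{-j}x_0$ and $y_j=\lambda^{j-M}y_M$. These are $O(e^{-cj})$ and $O(e^{-c(M-j)})$ in $C^2$, for some $c>0$.

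A segment of *type 1* consists of a local passage of length $M_1$, the excursion $F_0^{m_0}$, and a second local passage of length $M_1$. The matching condition is $\mu\mathcal M=O(e^{-cM_1})$. Take $M_1=\lceil C|\log\varepsilon|\rceil$ with $C$ so large that $e^{-cM_1}\le\varepsilon\mu$. The condition can then be solved near the simple zero of $\mathcal M$.

Use the same length $M=2M_1+m_0$ for both types. Summing the increments of $t$, we obtain for both

$$y_0,\ x_M=O(\varepsilon),\qquad t_M-t_0=MT(h)+O(1),\qquad h_M-h=O(\varepsilon).\tag{14}$$

These estimates hold in $C^1$ as functions of $(x_0,y_M,t_0,h)$.

Now restore $r_3$, and let $F$ be the true return map. Since $M=O(|\log\varepsilon|)$, the chain rule gives

$$\|F_0^M\|_{C^2}\le\varepsilon^{-C},\qquad\|F^M-F_0^M\|_{C^1}\le\varepsilon^{N-C}$$

within distance $\varepsilon^C$ of these segments. The exponents are determined by the limiting system, which does not depend on $N$.

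For $F_0$, the map $(x_0,y_0,t_0,h)\mapsto(x_0,y_M,t_0,h)$ has an inverse with bounded derivative along each family, by (14). Fix $N$ large. By the inverse function theorem, both families persist for $F$ and still satisfy (14).

### 4.4 Joining the segments

The map $F$ does not conserve $h$, and small changes could accumulate over many segments. We control them by an action principle, in the spirit of Aubry-Mather theory [17].

By (14), we may use $v=(t_M-t_0)/M=T(h)+O(1/M)$ as a parameter instead of $h$. Let $v$ range over a small fixed closed interval centred at $v_0=T(h_0)$.

Take any word of length $R$ in the symbols $0,1$. Assign to its $i$-th letter a segment of that type, with initial phase $t_i\in\mathbb R/\tau\mathbb Z$ and parameter $v_i$. Require that each segment end at the point $(x,y)$ where the next one begins, cyclically in $i$. By (14), this is a fixed-point problem for a contraction in the maximum norm, uniformly in $R$. It has a unique solution, which is smooth in the $t_i$ and $v_i$.

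Let $h_i^-$ and $h_i^+$ be the initial and final values of $h-h_0$ on the $i$-th segment. Integrate $J\,d\varphi+L\,d\psi-(h-h_0)\,dt$ along the segments, and subtract the end contributions of the exact form from Section 4.2. Call the sum $\mathcal W$. In its first variation the terms $y\,dx$ cancel, which leaves

$$d\mathcal W=\sum_i\left[h_i^-\,dt_i-h_i^+(dt_i+M\,dv_i)\right].\tag{15}$$

Maximize ${\rm sgn}(T')\,\mathcal W$ on the compact set where $t_{i+1}=t_i+Mv_i$ modulo $\tau$ for $i<R$.

Suppose that some $v_i$ is an endpoint of its interval. Near that endpoint, ${\rm sgn}(T')h_i^+$ has the sign of $v_i-v_0$. Move $v_i$ inward by the small amount $\tau/M$ and keep all other parameters fixed. The constraints hold again at the new point, and by (15) the function has increased. So at the maximum every $v_i$ is interior.

Near the maximum, $t_1,\dots,t_R$ and $t_R+Mv_R$ are therefore free coordinates. Equation (15) gives $h_i^+=h_{i+1}^-$ for $i<R$. All four variables now match, so the segments form a single true orbit.

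Every finite word is thus realized. The initial points of the two types lie in disjoint compact sets, since only type 1 makes the excursion. Passing to limits gives a compact invariant set of $F^M$ that maps onto the full shift on two symbols. Each segment lasts a physical time $O(M/\sigma)$. Hence

$$h_{\rm top}\ge{\rm const}\,\frac{\varepsilon^{|k|/2}}{|\log\varepsilon|}\ge{\rm const}\,\frac{\chi^{|k|/4}}{|\log\chi|}.\tag{16}$$

For fixed $\varepsilon$, the two families and the bounds (14) persist under small changes of the trap and the energy. Identity (15) holds for any Hamiltonian flow. Therefore $(\omega(\varepsilon),\chi(\varepsilon))\in\mathcal X$ for all small $\varepsilon$.

In case (ii) the trap is fixed and $\chi(\varepsilon)$ takes every sufficiently small positive value. Together with (16), this proves (ii).

For (i), let $\mathcal G_j$ be the open set of traps for which $(\omega,\chi)\in\mathcal X$ for some $\chi<1/j$. Its closure contains every admissible $\omega^0$, so $\mathcal G_j$ is dense. By Baire's theorem, $\bigcap_j\mathcal G_j$ is a dense $G_\delta$ set. ∎

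## 5 Conclusions

We have proved that the collective oscillations of a condensate in a generic triaxial trap are chaotic at energies arbitrarily close to the ground state. Any trap, including those of [4,5], can be given this property by an arbitrarily small deformation. For a dense set of strongly anisotropic traps, no sufficiently low excited energy surface is free of chaos. In all these traps, an order-chaos transition seen numerically can only mark the energy at which the chaotic region becomes visible.

The resonances used here have very high order, so the bound (16) is very small, and we make no claim about the volume of the chaotic set. The results concern the hydrodynamic equations, without the quantum pressure. Exactly axisymmetric traps are not covered. Their axisymmetric oscillations have only two degrees of freedom, and the splitting of separatrices at low energy is then expected to be exponentially small.
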